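\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Dirichlet distributions form a Hadamard manifold]{A short proof that Dirichlet distributions form a Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Brigant, Preston and Puechmorel showed that the Fisher-Rao metric of Dirichlet distributions is geodesically complete and has negative sectional curvature. We give a short proof in which both properties come from one sum-of-squares identity. The only fact used about the trigamma function is its integral representation. The proof also covers the more general metrics considered by these authors, and determines exactly which of them are complete.
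\end{abstract}

\maketitle

\section{Introduction}

Since the work of Rao \cite{rao}, the Fisher information has served as a Riemannian metric on parametric families of probability distributions. It provides distances, interpolating curves and averages. These behave best when the parameter space is a Hadamard manifold, that is, complete, simply connected and nonpositively curved. Two distributions are then joined by a single geodesic, and finitely many distributions have a single Fr\'echet mean.

Le Brigant and Puechmorel \cite{LP} found that the beta family is negatively curved. Le Brigant, Preston and Puechmorel \cite{LPP} then showed that the Dirichlet family is negatively curved and complete in every dimension. More recently, Qi \cite{qi} proved that the curvature of the beta family decreases along the diagonal, and Cort\'es Oyarce and Petrache \cite{CP} bounded the curvature of exponential families in terms of skewness, with the Dirichlet family among their examples. The only proof of the Hadamard property that we know of is the one in \cite{LPP}.

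That proof realizes the parameter space as a graph in Minkowski space and computes its shape operator. The sign of the curvature then rests on two imported results about the trigamma function $\psi'$: the convexity of $1/\psi'$ \cite{TWW,AW} and the convexity of $-\psi'/\psi''$ \cite{yang}. Completeness requires a uniform bound on the principal curvatures, derived from boundary asymptotics and an eigenvalue estimate \cite{golub}, followed by two theorems of Harris on spacelike hypersurfaces \cite{harris}.

Here we use none of these results. We observe that the metric and, up to a factor, the second fundamental form are two instances of the same quadratic form, and we write this form as a sum of squares. Both are then visibly positive, and a single term of the sum is enough to prove completeness. The idea of applying the Gauss equation in a flat Lorentzian space is taken from \cite{LPP}, and so is the idea of replacing $1/\psi'$ by a general function $f$. The main property of $\psi'$ that we need is that $x\psi''(x)/\psi'(x)$ increases. It is due to Alzer \cite[Lemma 2]{alzer}, see also \cite[Theorem 2.1]{NAS}, and we reprove it in a few lines from the Cauchy-Schwarz inequality.

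We obtain negative curvature for every $f$ allowed in \cite{LPP}. Completeness is stated there for the same class, which permits $f(x)=O(x^2)$ at infinity, but the argument uses that $f'$ is bounded. This is harmless for Dirichlet distributions. In general, however, some additional condition is needed, and we give the necessary and sufficient one. Section \ref{sec:dirichlet} recalls the metric, Section \ref{sec:general} contains the whole proof, and Section \ref{sec:two} illustrates it in dimension two, with an incomplete example. Statements of \cite{LPP} are quoted from its arXiv text.

\section{The Fisher-Rao metric of Dirichlet distributions}\label{sec:dirichlet}

Throughout, $n\geq 2$, $M=(0,\infty)^n$ and $t=x_1+\dots+x_n$. The Dirichlet distribution with parameter $(x_1,\dots,x_n)\in M$ has density
\[
\frac{\Gamma(t)}{\Gamma(x_1)\cdots\Gamma(x_n)}\,q_1^{x_1-1}\cdots q_n^{x_n-1}
\]
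on the simplex $\{q_i>0,\ \sum_i q_i=1\}$. As for any exponential family, its Fisher information is the Hessian of the log-partition function, here $\sum_i\log\Gamma(x_i)-\log\Gamma(t)$. Writing $\psi'=(\log\Gamma)''$, the Fisher-Rao metric is therefore
\begin{equation}\label{fisher}
\sum_{i=1}^n\psi'(x_i)\,dx_i^2-\psi'(t)\,dt^2 .
\end{equation}
We will use the classical formula \cite[6.4.1]{AS}
\begin{equation}\label{laplace}
\psi'(x)=\int_0^\infty e^{-xr}\phi(r)\,dr,\qquad \phi(r)=\frac{r}{1-e^{-r}}.
\end{equation}

\section{The general setting}\label{sec:general}

\subsection{The metric}

Given a $C^2$ function $f:(0,\infty)\to(0,\infty)$, we set
\begin{equation}\label{metric}
g=\sum_{i=1}^n\frac{dx_i^2}{f(x_i)}-\frac{dt^2}{f(t)},
\end{equation}
which is \eqref{fisher} when $f=1/\psi'$. We attach to $f$ the two functions
\[
a(x)=\frac{x}{f(x)},\qquad p(x)=\frac{xf'(x)}{f(x)}=1-\frac{xa'(x)}{a(x)},
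\]
and our assumption is that
\begin{equation}\label{H}
p\text{ is strictly decreasing,}\quad\text{and}\quad p(x)\geq 1+\frac{c}{1+x}\ \text{ for some constant }c>0.
\end{equation}
Since $p>1$, it follows that $a$ is strictly decreasing as well. We first check the Dirichlet case.

\begin{lemma}\label{lem:trigamma}
The function $f=1/\psi'$ satisfies \eqref{H}, and $f(x)\leq\min(x,x^2)$.
\end{lemma}

\begin{proof}
By \eqref{laplace},
\[
a(x)=x\psi'(x)=\int_0^\infty e^{-u}\phi(u/x)\,du.
\]
Since $r\phi'(r)/\phi(r)=1-r/(e^r-1)$ is strictly increasing, $\log\phi$ is a strictly convex function of $\log r$. With the Cauchy-Schwarz inequality this gives, for $x\neq y$,
\[
a(\sqrt{xy})<\int_0^\infty e^{-u}\sqrt{\phi(u/x)\,\phi(u/y)}\,du\leq\sqrt{a(x)a(y)}.
\]
So $\log a$ is a strictly convex function of $\log x$, and its slope $1-p$ is strictly increasing.

Next, $\max(1,r)\leq\phi(r)\leq 1+r$ yields $\max(1,1/x)\leq a(x)\leq 1+1/x$, and hence the bound on $f$. Finally $\phi(r)-\frac r2=\frac r2\coth\frac r2$ is increasing, so $a(x)-\frac1{2x}$ is decreasing. Thus $-xa'(x)\geq\frac{1}{2x}$, and dividing by $a(x)\leq 1+1/x$ gives $p(x)-1\geq\frac1{2(1+x)}$.
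\end{proof}

The class of functions studied in \cite{LPP} is defined by
\begin{equation}\label{old}
\begin{gathered}
f(x)=O(x^2)\text{ and }f'(x)=O(x)\text{ as }x\to0,\qquad f(x)=O(x^2)\text{ as }x\to\infty,\\
f''>0,\qquad (f/f')''>0.
\end{gathered}
\end{equation}
The next lemma shows that no generality is lost. It is not needed for Dirichlet distributions.

\begin{lemma}\label{lem:old}
The conditions \eqref{old} imply \eqref{H}.
\end{lemma}

\begin{proof}
As $f''>0$ and $f,f'$ tend to $0$ at $0$, we have $0<f(x)<xf'(x)$, so $h=f/f'$ satisfies $0<h(x)<x$. Since $h$ is strictly convex and tends to $0$ at $0$, the ratio $h(x)/x=1/p(x)$ is strictly increasing. Let $c=1-h(1)>0$. From $(x-h)'=ff''/f'^2>0$ we get $p-1=(x-h)/h\geq c/x$ for $x\geq1$. For $x\leq 1$ we then have $p(x)-1\geq p(1)-1\geq c$.
\end{proof}

From now on we assume \eqref{H}. For a function $w$ on $(0,\infty)$, define a quadratic form on $M$ by
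\[
Q_w=\sum_{i=1}^n\frac{w(x_i)}{x_i}\,dx_i^2-\frac{w(t)}{t}\,dt^2 .
\]
Everything rests on the following identity, which for constant $w$ is the usual formula for a variance.

\begin{proposition}\label{prop:squares}
With $X_i=dx_i/x_i$ and $Y=dt/t$,
\begin{equation}\label{squares}
Q_w=\sum_{i=1}^n x_i\Big[\big(w(x_i)-w(t)\big)X_i^2+w(t)\,(X_i-Y)^2\Big].
\end{equation}
In particular, $g=Q_a$ and $Q_p$ are positive-definite.
\end{proposition}

\begin{proof}
Since $\sum_i x_iX_i=tY$ and $\sum_i x_i=t$, the right-hand side expands to $\sum_i x_iw(x_i)X_i^2-tw(t)Y^2$, which is $Q_w$. For $w=a$ and for $w=p$ we have $w(x_i)>w(t)>0$, because $x_i<t$.
\end{proof}

\subsection{Negative curvature}

We use the Gauss equation \cite[Chapter 4]{oneill} in the following form. If a submanifold of a flat semi-Riemannian manifold has positive-definite induced metric $g$ and second fundamental form $\II$, then for linearly independent tangent vectors $U,V$ its sectional curvature is
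\begin{equation}\label{gauss}
K(U,V)=\frac{\langle\II(U,U),\II(V,V)\rangle-\langle\II(U,V),\II(U,V)\rangle}{g(U,U)g(V,V)-g(U,V)^2}.
\end{equation}

\begin{theorem}\label{thm:curvature}
Under \eqref{H}, the function $D=f(t)-\sum_i f(x_i)$ is positive, and for all linearly independent tangent vectors $U,V$,
\begin{equation}\label{curvature}
K(U,V)=-\frac1{4D}\,\frac{Q_p(U,U)Q_p(V,V)-Q_p(U,V)^2}{Q_a(U,U)Q_a(V,V)-Q_a(U,V)^2}<0.
\end{equation}
\end{theorem}

\begin{proof}
First, $\sum_i f(x_i)=\sum_i x_i/a(x_i)<t/a(t)=f(t)$, so $D>0$.

Following \cite{LPP}, regard $t$ as an independent coordinate. Then \eqref{metric} defines a Lorentzian metric $\langle\cdot,\cdot\rangle$ on $(0,\infty)^{n+1}$, in which $M$ is the hyperplane $t=\sum_i x_i$. Being a product of one-dimensional metrics, it is flat, and its only nonzero Christoffel symbols are
\[
\Gamma_{ii}^i=-\frac{f'(x_i)}{2f(x_i)}=-\frac{p(x_i)}{2x_i},\qquad \Gamma_{tt}^t=-\frac{p(t)}{2t}.
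\]
The field $N=\sum_i f(x_i)\partial_{x_i}+f(t)\partial_t$ satisfies $\langle N,\cdot\rangle=\sum_i dx_i-dt$. Hence it is normal to $M$, and $\langle N,N\rangle=-D$. Extending $U$ and $V$ with constant components, we read off
\[
\langle N,\nabla_UV\rangle=-\tfrac12Q_p(U,V),\qquad\text{so that}\qquad \II(U,V)=\frac{Q_p(U,V)}{2D}\,N.
\]
Now \eqref{gauss} gives the formula in \eqref{curvature}. The last fraction there is a quotient of two Gram determinants, both positive by Proposition \ref{prop:squares}.
\end{proof}

\subsection{Geodesic completeness}

The term of \eqref{squares} that belongs to the smallest coordinate keeps a geodesic away from the boundary of $M$, and then also away from infinity.

\begin{theorem}\label{thm:complete}
Under \eqref{H}, the manifold $(M,g)$ is geodesically complete if and only if
\begin{equation}\label{integrals}
\int_0^1\frac{dx}{\sqrt{f(x)}}=\infty\qquad\text{and}\qquad\int_1^\infty\frac{dx}{\sqrt{xf(x)}}=\infty.
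\end{equation}
\end{theorem}

\begin{proof}
At a point of $M$, let $m=x_i$ be a smallest coordinate, and put $\alpha=a(m)$, $\beta=a(t)$ and $\varepsilon=1-\beta/\alpha$. Since $t\geq2m$, assumption \eqref{H} gives
\[
\frac\alpha\beta-1\geq\log\frac{\alpha}{\beta}\geq\int_m^{2m}\frac{p(x)-1}{x}\,dx\geq\frac{c}{2+4m},
\]
so that $\varepsilon\geq k/(1+m)$ with $k=c/(4+c)$. Keeping only the $i$th term of \eqref{squares}, we find
\[
\frac gm\;\geq\;\varepsilon\alpha X_i^2+\beta(X_i-Y)^2\;=\;\varepsilon\beta Y^2+\alpha\Big(X_i-\frac\beta\alpha Y\Big)^2 .
\]
Dropping the last square in each expression leaves
\begin{equation}\label{lower}
g\geq\frac{k}{1+m}\,\frac{dx_i^2}{f(m)}\qquad\text{and}\qquad g\geq\frac{km}{1+m}\,\frac{dt^2}{tf(t)}.
\end{equation}

Assume \eqref{integrals}, and consider a unit-speed geodesic defined on a bounded interval $[0,T)$. Along it $m$ is locally Lipschitz. At interior times where $m$ is differentiable, $\dot m=\dot x_i$ for any $i$ with $x_i=m$, because $x_i-m$ is then at a minimum. By the first bound in \eqref{lower}, the quantity
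\[
\int_m^1\frac{dx}{\sqrt{(1+x)f(x)}}
\]
is thus a $k^{-1/2}$-Lipschitz function of time. It stays bounded, so the first condition in \eqref{integrals} forces $m\geq\delta$ for some $\delta>0$. The second bound in \eqref{lower} now shows that $\int_1^t dx/\sqrt{xf(x)}$ is also Lipschitz in time, so $t$ stays bounded by the second condition. The geodesic therefore remains in a compact subset of $M$, and extends beyond $T$.

Conversely, on the line $x_1=x$, $x_2=\dots=x_n=1$, we have
\[
g=\Big(\frac1{f(x)}-\frac1{f(x+n-1)}\Big)dx^2=\Big(\int_x^{x+n-1}\frac{p(r)}{rf(r)}\,dr\Big)dx^2 .
\]
This is at most $dx^2/f(x)$. For $x\geq1$ it is also at most $(n-1)p(1)\,dx^2/(xf(x))$, since $p$ decreases and $f$ increases. If one of the integrals in \eqref{integrals} converges, the corresponding end of the line has finite length and leaves every compact set. By the Hopf-Rinow theorem, $M$ is then not geodesically complete.
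\end{proof}

\subsection{The Hadamard property and the Fr\'echet mean}

We can now collect the results.

\begin{corollary}\label{cor:main}
For every $n\geq2$, the Fisher-Rao metric \eqref{fisher} makes $M$ a Hadamard manifold with everywhere negative sectional curvature.

For any $f$ satisfying \eqref{old}, the metric \eqref{metric} is Riemannian and has everywhere negative sectional curvature. It makes $M$ a Hadamard manifold if and only if $\int_1^\infty dx/\sqrt{xf(x)}=\infty$, which holds in particular when $f'$ is bounded.
\end{corollary}

\begin{proof}
The set $M$ is convex, hence simply connected. Theorems \ref{thm:curvature} and \ref{thm:complete} apply by Lemma \ref{lem:trigamma} in the first case and by Lemma \ref{lem:old} in the second. In both cases $f(x)=O(x^2)$ at $0$, so the first integral in \eqref{integrals} diverges. The second diverges whenever $f(x)=O(x)$ at infinity, as happens for $f=1/\psi'$ and when $f'$ is bounded.
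\end{proof}

On a Hadamard manifold, the sum of the squared distances to finitely many given points has exactly one minimizer \cite{karcher}. This recovers the conclusion of \cite{LPP} that any finite set of Dirichlet distributions has a unique Fr\'echet mean.

\section{The two-dimensional case}\label{sec:two}

Let $n=2$, with coordinates $x,y$ and $t=x+y$. Then
\[
\det Q_w=\frac{w(x)w(y)w(t)}{xyt}\Big(\frac t{w(t)}-\frac x{w(x)}-\frac y{w(y)}\Big),
\]
and with $h=f/f'$ the formula \eqref{curvature} becomes
\[
K(x,y)=-\frac{f'(x)f'(y)f'(t)\,\big[h(t)-h(x)-h(y)\big]}{4\big[f(t)-f(x)-f(y)\big]^2}.
\]
For $f=1/\psi'$ this is the curvature of the beta family computed in \cite{LP,LPP}.

Already in this dimension, the integral condition in Corollary \ref{cor:main} cannot be omitted.

\begin{proposition}
The function $f(x)=x^2/\sqrt{1+x}$ satisfies \eqref{old}, but the metric \eqref{metric} is incomplete for $n=2$, and indeed for every $n\geq2$.
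\end{proposition}

\begin{proof}
The growth conditions are clear, and
\[
f''=\frac{3x^2+8x+8}{4(1+x)^{5/2}}>0,\qquad \frac f{f'}=\frac{2x(1+x)}{3x+4},\qquad\Big(\frac f{f'}\Big)''=\frac{16}{(3x+4)^3}>0.
\]
Since $\sqrt{xf(x)}\sim x^{5/4}$ at infinity, the second integral in \eqref{integrals} converges, and Theorem \ref{thm:complete} applies.
\end{proof}

\end{document}
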